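\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Span}{\operatorname{Span}}

\title{St\"ackel problem without the nondegeneracy assumption:
null eigenplanes of Killing tensors and Riemann extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study integrable systems whose integrals are quadratic in momenta and whose
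Killing $(1,1)$-tensors commute. Bolsinov, Konyaev and Matveev constructed such
systems from Nijenhuis operators, and later described all those whose integrals
are independent along the cotangent fibres. We determine exactly when this
nondegeneracy holds. At an arbitrary point it is equivalent to the joint
eigenspaces of the Killing tensors being one-dimensional, and at a generic point
any larger joint eigenspace is totally null. Hence nondegeneracy is automatic at
generic points of a Lorentzian manifold, in all dimensions and for all Segre
characteristics, and the original construction is complete for $n\le3$. In every
signature other than Riemannian and Lorentzian we construct degenerate systems and
find the sharp bound for their corank. The systems of maximal corank in dimension
$2m$ turn out to be precisely the conformally rescaled Riemann extensions of
maximally superintegrable Newton equations with $m$ degrees of freedom. In
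dimension four there are no other degenerate systems.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect1}

Consider a smooth manifold $\M^n$ with a metric $g$ of signature $(n_+,n_-)$, and
call $s=\min(n_+,n_-)$ the \emph{index} of $g$. This paper is about collections
of functions on $T^*\M$ of the form
\begin{equation}\label{eq:f}
f_\alpha(u,p)=\tfrac12\, g(K_\alpha p,p)+V_\alpha(u),\qquad \alpha=1,\dots,n,
\end{equation}
with self-adjoint operator fields $K_\alpha$ and $K_1=\Id$, subject to three
conditions:
\begin{itemize}
\item[(S1)] $\{f_\alpha,f_\beta\}=0$ for all $\alpha,\beta$;
\item[(S2)] $\ddd f_1,\dots,\ddd f_n$ are independent on a dense subset of $T^*\M$;
\item[(S3)] $K_\alpha K_\beta=K_\beta K_\alpha$ for all $\alpha,\beta$.
\end{itemize}
We call such a collection a \emph{system}. The St\"ackel problem asks for a local
description of all systems.

For diagonalisable $K_\alpha$ the answer is classical. St\"ackel \cite{St} obtained
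systems from the relations
$\sum_\alpha S_{i\alpha}(u^i)f_\alpha=p_i^2+U_i(u^i)$. Eisenhart \cite{E} and
Kalnins and Miller \cite{KM} proved converse statements, assuming that the
$K_\alpha$ are pointwise linearly independent. Agafonov and Matveev \cite{AM}
showed, for geodesic flows, that this assumption is automatic at almost every point.

Jordan blocks were treated by Bolsinov, Konyaev and Matveev. In
\cite[Theorem 4.2]{BKM1} they take a $\gl$-regular Nijenhuis operator $L$, a
pointwise basis $M_1,\dots,M_n$ of its symmetries, one more symmetry $U$ and a
regular conservation law $\omega$. They show that the relation
\begin{equation}\label{eq:BKM}
f_1M_1+\dots+f_nM_n=\check P^2+U
\end{equation}
defines commuting functions, where $\check P\in\Span(M_1,\dots,M_n)$ is determined
by $\check P^*\omega=p$. They also show that for $n=2$ all systems arise in this
way near generic points. In \cite[Theorems 5 and 6]{BKM2} they replace the
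centraliser of $L$ by an arbitrary Frobenius algebra and prove a converse: a
system without potentials comes from the extended construction, provided that it is
\emph{nondegenerate}, that is,
\begin{equation}\label{eq:nondeg}
\det\Bigl(\frac{\partial f_\alpha}{\partial p_i}(u,p)\Bigr)\ne0
\quad\text{for some }p\in T_u^*\M .
\end{equation}
To our knowledge this is the strongest result on the problem so far. Condition
\eqref{eq:nondeg} is not part of (S1)--(S3). We decide when it follows from them,
and study the systems for which it does not. Potentials are allowed throughout.

Our main results are as follows.
\begin{enumerate}
\item At \emph{any} point, \eqref{eq:nondeg} holds if and only if the joint
eigenspaces of the $K_\alpha$ are one-dimensional (Theorem \ref{t2}). At a generic
point it fails if and only if the $K_\alpha$ have a common totally null eigenplane.
In particular, every Lorentzian system is of the form \eqref{eq:BKM}, in the
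extended sense of \cite{BKM2}, near generic points (Corollary \ref{c1}). For
$n\le3$ the construction of \cite{BKM1} already suffices (Corollary \ref{c2}).
\item In index $s\ge2$, the corank of the matrix in \eqref{eq:nondeg} is
generically at most $s-1$, and all values up to $s-1$ occur. Every self-adjoint
operator with a null eigenplane is a Killing tensor of some degenerate system
(Theorems \ref{t1} and \ref{t3}). None of these degenerate systems is given by
\cite{BKM1,BKM2}.
\item The systems of corank $m-1$ in dimension $2m$ are given by an explicit
formula in terms of maximally superintegrable Newton equations (Theorem \ref{t4}).
This accounts for all degenerate systems in dimension four (Corollary \ref{c3}).
\end{enumerate}
We do not classify the superintegrable Newton equations themselves, nor the systems
of corank $k$ with $0<k<\frac n2-1$. The latter behave differently: their Killing
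tensors may have nonzero Haantjes torsion (Example \ref{ex:haantjes}).

The difficulty is that without \eqref{eq:nondeg} the operators $K_\alpha$ need not
span an algebra, whereas (S1) gives equations only for their linear combinations.
The argument of \cite{AM} needs an eigenframe, and the duality of \cite{BKM2} needs
a Frobenius algebra from the start. We rely on two observations instead. First, the
principal part of the equations (S1) passes from a set of commuting operators to
the whole algebra they generate (Lemma \ref{lem:key}). Second, a Lagrangian leaf
whose projection to $\M$ has positive constant corank contains pieces of affine
subspaces of the cotangent fibres, and the energy can be constant on them only if
they are null.

Section \ref{sect2} uses these observations to compute and bound the corank.
Section \ref{sect3} contains the nondegeneracy criterion and its consequences. In
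Section \ref{sect4} we show, by flat examples, that the results are sharp. Section
\ref{sect5} deals with the systems of maximal corank.

\section{The algebra generated by the Killing tensors and the defect of a
system}\label{sect2}

We identify a covector $p$ with the vector $\xi=g^{-1}p$. For $\lambda\in\R^n$ we
write $f_\lambda=\sum\lambda_\alpha f_\alpha$, and similarly $K_\lambda$,
$V_\lambda$. The sign of the Poisson bracket is such that $\{f,h\}$ is the
derivative of $h$ along the Hamiltonian flow of $f$.

With respect to the Levi-Civita connection, $\ddd f_\lambda$ has the vertical part
$K_\lambda\xi$ and the horizontal part
$$
\delta f_\lambda(z)=\tfrac12\, g\bigl((\nabla_zK_\lambda)\xi,\xi\bigr)
+\ddd V_\lambda(z).
$$
Thus (S1) says that
$\delta f_\lambda(K_\beta\xi)=\delta f_\beta(K_\lambda\xi)$. Separating the degrees
in $\xi$, we get
\begin{equation}\label{eq:comm}
g\bigl((\nabla_{K_\beta\xi}K_\lambda)\xi,\xi\bigr)
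=g\bigl((\nabla_{K_\lambda\xi}K_\beta)\xi,\xi\bigr),\qquad
\ddd V_\lambda\circ K_\beta=\ddd V_\beta\circ K_\lambda .
\end{equation}
In particular,
\begin{equation}\label{eq:pot}
\ddd V_\lambda=\ddd V_1\circ K_\lambda .
\end{equation}

Let $\K_u$ be the linear span of $K_1(u),\dots,K_n(u)$, and $\A_u$ the algebra they
generate. It is commutative and consists of self-adjoint operators. The rank of the
matrix in \eqref{eq:nondeg} equals $\dim\K_u\xi$. We define the \emph{defect} of
the system at $u$ by
$$
k(u)=n-\max_{\xi}\dim\K_u\xi ,
$$
and call $\xi$ \emph{regular} if it attains the maximum. So \eqref{eq:nondeg} means
$k(u)=0$. The function $k$ is upper semicontinuous and takes finitely many values.
Hence it is locally constant on an open dense set, whose points we call
\emph{generic}. Over this set the regular vectors form an open subset of $T\M$,
which is dense in each fibre.

The complexified algebra $\A_u\otimes\C$ is a direct sum of local algebras $\A_j$
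with maximal ideals $\m_j$. Accordingly, $T_u\M\otimes\C$ is an orthogonal sum of
nondegenerate subspaces $\V_j$. Each $\V_j$ contains exactly one \emph{joint
eigenspace} of the $K_\alpha(u)$, namely
\begin{equation}\label{eq:socle}
\Sigma_j=\{\nu\in\V_j\mid \m_j\nu=0\}=\V_j\cap(\m_j\V_j)^\perp .
\end{equation}

\begin{Theorem}\label{t1}
Every system has the following properties.
\begin{enumerate}
\item If $\ddd f_1,\dots,\ddd f_n$ are independent at $(u,\xi)$, then
$\K_u\xi=\A_u\xi$.
\item If $u$ is generic and $\xi$ is regular, then $\K_u\xi=\A_u\xi$, and the
subspace $(\A_u\xi)^\perp$ is totally null.
\item If $u$ is generic, then every joint eigenspace of dimension at least two is
totally null.
\item If $u$ is generic and $k(u)>0$, then $k(u)\le s-1$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Genericity is needed in items 2--4. At a focus of elliptic coordinates in the
Euclidean plane both Killing tensors are scalar, and the defect equals one.
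\end{Remark}

\begin{proof}[Proof of Theorem \ref{t1}]
The main step is algebraic.

\begin{Lemma}\label{lem:key}
Let $\A$ be the algebra generated by commuting operators $K_1=\Id,K_2,\dots,K_n$ on
a vector space $\V$. Let $\tau(x,y;z)$ be a trilinear form on $\V$, symmetric in
$x,y$, such that for all $\beta$
$$
\tau(K_\beta x,y;z)=\tau(x,K_\beta y;z),\qquad \tau(x,x;K_\beta x)=0 .
$$
Then $\tau(x,x;ax)=0$ for all $a\in\A$ and $x\in\V$.
\end{Lemma}

\begin{proof}
The first identity clearly holds with any $a\in\A$ in place of $K_\beta$. Let
$\mathcal B\subset\A$ be the subspace of those $a$ for which $\tau(x,x;ax)\equiv0$.
It contains the generators, so it is enough to show that it is closed under
multiplication. For $a\in\mathcal B$, polarisation gives
\begin{equation}\label{eq:polar}
\tau(x,y;az)+\tau(y,z;ax)+\tau(z,x;ay)=0 .
\end{equation}
Fix $x$ and put $t(a,b)=\tau(ax,x;bx)$. With $y=x$ and $z=bx$, identity
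\eqref{eq:polar} becomes
\begin{equation}\label{eq:t}
t(b,a)=-\tfrac12\,t(\Id,ab),\qquad a\in\mathcal B,\ b\in\A .
\end{equation}
Now let $a,b\in\mathcal B$. Identity \eqref{eq:polar} for the operator $\Id$ and
the vectors $x,ax,bx$ reads
$$
t(a,b)+t(ab,\Id)+t(b,a)=0 .
$$
By \eqref{eq:t}, each of the three terms equals $-\frac12t(\Id,ab)$. Hence
$t(\Id,ab)=0$, that is, $ab\in\mathcal B$.
\end{proof}

We prove item 1. Let $\Xi=\{\lambda\in\R^n\mid K_\lambda\xi=0\}$, so that
$\dim\Xi=n-\dim\K_u\xi$. For $\lambda\in\Xi$, consider the $\A_u$-invariant
subspace $\V=\ker K_\lambda(u)$, which contains $\xi$, and the form
$$
\tau(x,y;z)=g\bigl((\nabla_zK_\lambda)x,y\bigr),\qquad x,y,z\in\V .
$$
Differentiating (S3) gives
$[\nabla_zK_\lambda,K_\beta]=-[K_\lambda,\nabla_zK_\beta]$. Since
$g([K_\lambda,\nabla_zK_\beta]x,y)=0$ for $x,y\in\V$, the first hypothesis of Lemma
\ref{lem:key} holds. The second one follows from \eqref{eq:comm}, because
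$K_\lambda x=0$. Moreover, $\ddd V_\lambda$ vanishes on $\V$ by \eqref{eq:pot}. We
conclude that $\delta f_\lambda$ annihilates $\A_u\xi$.

For $\lambda\in\Xi$ the vertical part of $\ddd f_\lambda$ is zero. As the
differentials are independent, the map $\lambda\mapsto\delta f_\lambda$ is
injective on $\Xi$. Therefore $n-\dim\K_u\xi\le n-\dim\A_u\xi$, and the inclusion
$\K_u\xi\subset\A_u\xi$ is an equality.

Item 2 says that $\K_u\xi$ is invariant under the $K_\alpha$ and has a totally null
orthogonal complement. Over generic points $\K_u\xi$ depends continuously on a
regular $(u,\xi)$. By (S2), we may therefore assume that the differentials are
independent at $(u,\xi)$, and then the invariance follows from item 1.

Near such a point the common level set $\mathcal L$ of the $f_\alpha$ is a
Lagrangian submanifold. Its projection to $\M$ has constant rank, so locally it is
a submersion onto a submanifold $\mathsf S$ with $T_u\mathsf S=\K_u\xi$. Since
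$\mathcal L$ is Lagrangian, the tangent space of the fibre
$\mathcal L\cap T^*_u\M$ at each of its points is the annihilator of
$T_u\mathsf S$. So this fibre is an open piece of the affine space
$\xi+(\K_u\xi)^\perp$. The function $f_1$ is constant on it, whence $g(\nu,\nu)=0$
for all $\nu\in(\K_u\xi)^\perp$.

For item 3, let $\dim\Sigma_j\ge2$ and let $\xi$ be regular. A vector of $\Sigma_j$
orthogonal to $\xi$ is orthogonal to $\K_u\xi$, so it is null by item 2. As $\xi$
runs over an open set, we obtain infinitely many totally null hyperplanes
$\Sigma_j\cap\xi^\perp$ in $\Sigma_j$. A nonzero quadratic form vanishes on at most
two hyperplanes, so $g|_{\Sigma_j}=0$.

Finally, let $k(u)>0$. Then $g$ is indefinite by item 2, and there is a regular
$\xi$ with $g(\xi,\xi)>0$. The hyperplane $\xi^\perp$ has signature $(n_+-1,n_-)$
and contains the totally null subspace $(\K_u\xi)^\perp$ of dimension $k(u)$. Hence
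$k(u)\le n_+-1$. A regular $\xi$ with $g(\xi,\xi)<0$ gives $k(u)\le n_--1$.
\end{proof}

\section{Nondegeneracy criterion and Nijenhuis operators}\label{sect3}

We use the terminology of \cite{BKM1}. Commuting operator fields $L,M$ are
\emph{strong symmetries} of each other if the tensor
$$
\langle L,M\rangle(\xi,\eta)=LM[\xi,\eta]+[L\xi,M\eta]-L[\xi,M\eta]-M[L\xi,\eta]
$$
vanishes, and $L$ is \emph{Nijenhuis} if $\langle L,L\rangle=0$. A closed 1-form
$\omega$ is a \emph{conservation law} of $L$ if $L^*\omega$ is closed. An operator
is \emph{$\gl$-regular} if all its eigenspaces are one-dimensional. A vector $\xi$
is \emph{cyclic} if $\A_u\xi=T_u\M$.

A \emph{null eigenplane} of one or several operators is a two-dimensional totally
null subspace on which they act as scalars. It is taken in $T_u\M$ if these scalars
are all real, and in $T_u\M\otimes\C$ otherwise.

\begin{Theorem}\label{t2}
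For a system and an arbitrary point $u_0\in\M$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] All joint eigenspaces of $K_1(u_0),\dots,K_n(u_0)$ are
one-dimensional.
\item[\rm(b)] The system is nondegenerate at $u_0$.
\item[\rm(c)] Near $u_0$ the system is given by \eqref{eq:BKM}, where
$M_1,\dots,M_n,U\in\A_u$ are Nijenhuis operators and strong symmetries of each
other, the $M_\alpha$ form a basis of $\A_u$, and $\omega$ is a common conservation
law such that the forms $M_\alpha^*\omega$ are independent.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{c1}
A system is degenerate at a generic point $u$ if and only if the $K_\alpha(u)$ have
a common null eigenplane. Conditions {\rm(a)--(c)} hold at a generic point $u$ in
each of the following cases:
\begin{enumerate}
\item $g$ is Riemannian or Lorentzian;
\item at least one operator $K_\lambda(u)$ has no null eigenplane;
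\item $\A_u$ is generated by a single operator.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{c2}
Near an arbitrary point $u$, a system comes from a $\gl$-regular Nijenhuis operator
by the construction of \cite{BKM1} if and only if $\A_u$ contains a $\gl$-regular
operator. If $n\le3$, this is so at every generic point.
\end{Corollary}

\begin{Remark}
The new part of Theorem \ref{t2} is (a)$\Rightarrow$(b). As in the diagonal case
\cite{E,AM}, it is proved by solving the equations for all derivatives; here Lemma
\ref{lem:key} takes the place of the eigenframe. For $V_\alpha=0$, the implication
(b)$\Rightarrow$(c) and the use of dual bases are due to \cite{BKM2}. We include a
short proof that covers potentials and uses the square root from
\cite[Theorem 5.1]{BKM1}. Case 3 of Corollary \ref{c1} contains the diagonalisable
case.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{t2}]
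(b)$\Rightarrow$(a). If $\dim\Sigma_j\ge2$, then for every $\xi$ the nonzero
subspace $\Sigma_j\cap\xi^\perp$ is orthogonal to $\K_{u_0}\xi$.

(a)$\Rightarrow$(b). By \eqref{eq:socle}, $\m_j\V_j$ is a hyperplane in $\V_j$. By
Nakayama's lemma, $\V_j=\A_j\xi_j$ for some $\xi_j$. The sum of the $\xi_j$ is a
complex cyclic vector. Cyclicity is a Zariski open condition, so there is a real
cyclic vector $\xi$ as well.

Choose monomials $B_1,\dots,B_n$ in the $K_\alpha$ such that the vectors $B_i\xi$
form a basis at $u_0$. In a chart, they do so at all nearby points. An operator
commuting with $\A_u$ is determined by its value on a cyclic vector. So near $u_0$
the $B_i$ form a basis of $\A_u$, and $\A_u$ is its own centraliser.

Write $K_\lambda=\sum h^iB_i$ with smooth functions $h^i$. The first equation in
\eqref{eq:comm} takes the form
\begin{equation}\label{eq:symbol}
\sum_i\ddd h^i(K_\beta\xi)\,g(B_i\xi,\xi)=\sum_i h^i\,c_{i\beta}(\xi),
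\qquad\beta=1,\dots,n,
\end{equation}
where the $c_{i\beta}$ are smooth cubic forms independent of $\lambda$. We claim
that the left-hand sides determine the covectors $\ddd h^i$. Indeed, suppose that
they vanish for some covectors $\theta^i$ in place of $\ddd h^i$. Then Lemma
\ref{lem:key} applies to $\tau(x,y;z)=\sum\theta^i(z)\,g(B_ix,y)$. It gives
$\tau(\xi,\xi;z)=0$ for all $z$ and all cyclic $\xi$. Cyclic vectors are dense, so
$\sum\theta^i(z)B_i=0$ and $\theta^i=0$.

An injective bundle map has a smooth left inverse. Hence \eqref{eq:symbol} implies
a linear system $\ddd h^i=\sum_j h^jC^i_j$ with smooth 1-forms $C^i_j$. If
$K_\lambda(u_0)=0$, then $K_\lambda$ vanishes near $u_0$. By \eqref{eq:pot},
$f_\lambda$ is then constant there, and $\lambda=0$ by (S2). So the $K_\alpha(u_0)$
are independent and span the $n$-dimensional algebra $\A_{u_0}$. Thus
$\K_{u_0}\xi=T_{u_0}\M$ for cyclic $\xi$.

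(b)$\Rightarrow$(c). Let $F_\alpha=f_\alpha-V_\alpha$. By \eqref{eq:comm}, the
functions $F_\alpha+tV_\alpha$ commute for every $t\in\R$. Take a covector at $u_0$
satisfying \eqref{eq:nondeg}. The level set $\{F_\alpha=c^0_\alpha\}$ through it is
locally the graph of a closed 1-form $\omega$, which is cyclic at each point. As
above, the $K_\alpha$ then form a basis of $\A_u$.

Put $\varphi(B)=\frac12g(B\omega,\omega)$ for $B\in\A_u$. The pairing
$\varphi(BB')$ is nondegenerate because $\omega$ is cyclic. Define $M_\alpha\in\A_u$
by $\varphi(K_\alpha M_\beta)=\delta_{\alpha\beta}$, and set
$U=\sum V_\alpha M_\alpha$. If $p=\check P^*\omega$, then
$F_\alpha(p)=\varphi(K_\alpha\check P^2)$. Therefore
$$
\sum(F_\alpha+tV_\alpha)M_\alpha=\check P^2+tU,\qquad
\sum c^0_\alpha M_\alpha=\Id .
$$
For $t=1$ this is \eqref{eq:BKM}. For small $(c,t)$, the level set
$\{F_\alpha+tV_\alpha=c^0_\alpha+c_\alpha\}$ is, near the graph of $\omega$, the
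graph of the form
$$
\Bigl(\sqrt{\Id+\textstyle\sum c_\alpha M_\alpha-tU}\,\Bigr)^*\omega .
$$
The level set is Lagrangian, so this form is closed. Expand it in $(c,t)$. All
Taylor coefficients of $\sqrt{1+x}$ are nonzero, so $R^*\omega$ is closed for every
monomial $R$ in $M_1,\dots,M_n,U$.

For commuting $L,M$ and any 1-form $\theta$, Cartan's formula gives
$$
\theta\bigl(\langle L,M\rangle(\xi,\eta)\bigr)
=\ddd(L^*\theta)(\xi,M\eta)+\ddd(M^*\theta)(L\xi,\eta)
-\ddd\theta(L\xi,M\eta)-\ddd\bigl((LM)^*\theta\bigr)(\xi,\eta).
$$
Let $L,M\in\{M_1,\dots,M_n,U\}$ and $\theta=M_\alpha^*\omega$. Then the right-hand
side vanishes. These forms $\theta$ constitute a coframe, so
$\langle L,M\rangle=0$.

(c)$\Rightarrow$(b). The map $p\mapsto\check P^2\in\A_{u_0}$ has an invertible
differential at $p=\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first statement follows from Theorem \ref{t2} and item 3 of Theorem \ref{t1}.
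Case 1 follows from item 4 of Theorem \ref{t1}.

For case 2, let $\Pi$ be a common null eigenplane. It is a null eigenplane of
$K_\lambda$, unless $\Pi$ is complex while $K_\lambda$ has a real eigenvalue on it.
In that situation $\Pi$ and $\bar\Pi$ lie in different, hence orthogonal, subspaces
$\V_j$. The real points of $\Pi\oplus\bar\Pi$ then contain a null eigenplane of
$K_\lambda$.

In case 3 the algebra $\A_u$ has finitely many minimal ideals. Pick a nonzero
element $B_i$ in each of them, and a regular $\xi$ with $g(B_i\xi,\xi)\ne0$ for all
$i$. The ideal $\{B\in\A_u\mid B\xi\perp\A_u\xi\}$ contains no $B_i$, so it is
zero. But $(\A_u\xi)^\perp\subset\A_u\xi$ by item 2 of Theorem \ref{t1}. Hence
$(\A_u\xi)^\perp=0$ and $k(u)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
If $\A_u$ contains a $\gl$-regular operator, then (a) holds, and hence so does (c).
A suitable constant combination $L=\sum a_\alpha M_\alpha$ is $\gl$-regular near
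$u$. It is Nijenhuis, $M_\alpha$ and $U$ are its symmetries, and $\omega$ is a
conservation law which is cyclic for $L$. These are the data of \cite{BKM1}.

Conversely, a system from \cite{BKM1} is nondegenerate by the argument used for
(c)$\Rightarrow$(b). By \cite[Theorem 5.1]{BKM1}, $L$ is self-adjoint with respect
to the quadratic parts of all the $f_\alpha$. So $L$ commutes with $\A_u$, and
therefore belongs to it.

If $n\le3$, then $s\le1$, so (a) holds at generic points. Suppose that (a) holds
and $\A_u$ contains no $\gl$-regular operator. Then some $\A_j$ is not generated by
one element, that is, $\dim\m_j/\m_j^2\ge2$. Also $\m_j^2\ne0$, since otherwise
$\Sigma_j\supset\m_j\V_j\simeq\m_j$. Thus $n\ge\dim\A_j\ge4$.
\end{proof}

\section{Degenerate systems on flat spaces}\label{sect4}

Neither the bound in Theorem \ref{t1} nor cases 1 and 2 of Corollary \ref{c1} can
be improved.

\begin{Theorem}\label{t3}
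Let $g$ be a constant metric of index $s$ on $\R^n$.
\begin{enumerate}
\item For every $k$ with $1\le k\le s-1$, the geodesic flow of $g$ is included in a
system whose defect equals $k$ at all points.
\item Let $K_*$ be a constant self-adjoint operator with a null eigenplane. Then the
geodesic flow of $g$ is included in an everywhere degenerate system such that
$K_\lambda=K_*$ for some $\lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By a \emph{block} of size $d$ we mean the space $\R[t]/(t^d)$, on which the scalar
product of two elements is, up to a fixed sign, the coefficient of $t^{d-1}$ in
their product. A hyperbolic plane is a block of size two.

Suppose that $\R^n$ is an orthogonal sum of blocks. Let $\K^0$ be spanned by the
operators acting as multiplication by some $t^i$, $i\ge0$, on one block and as zero
on the others. This is an $n$-dimensional space of commuting self-adjoint
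operators, and $\K^0\xi=\R^n$ for almost all $\xi$.

Assume that $k+1$ of the blocks, numbered $0,\dots,k$, have sizes $d_j\ge2$. Their
elements $e_j=t^{d_j-1}$ span a totally null subspace $\Sigma$. The operators from
$\K^0$ that are scalar on $\Sigma$ form a subspace $\K^1$ of dimension $n-k$, which
contains $\Id$. Put $y^j=g(e_j,u)$ and $v^j=g(e_j,\xi)$, and consider the $n$
functions
\begin{equation}\label{eq:flat}
\tfrac12\,g(K\xi,\xi)\quad(K\text{ in a basis of }\K^1),\qquad
\tfrac12\,(y^0v^j-y^jv^0)^2\quad(j=1,\dots,k).
\end{equation}

All the functions $y^i,v^j$ commute, because $\Sigma$ is totally null. If
$K|_\Sigma=\mu\,\Id$, then along the flow of $\frac12g(K\xi,\xi)$ we have
$\dot\xi=0$ and $\dot y^j=\mu v^j$. This proves (S1). The first $n-k$ functions are
independent and do not involve $u$, while the last $k$ have independent
$u$-differentials almost everywhere. This proves (S2). The Killing tensors of the
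last $k$ functions have the form $g(\nu,\cdot)\,\nu$ with $\nu=\nu(u)\in\Sigma$.
They commute with $\K^1$ and their products vanish, which proves (S3).

The space $\K_u\xi$ contains $\K^1\xi$ and is orthogonal to $\Sigma\cap\xi^\perp$.
So the defect is $k$ everywhere. Taking $k+1\le s$ hyperbolic planes, and blocks of
size one for the rest, we get item 1.

We turn to item 2. A direct product of systems is a system, and the defects add up.
So we may treat separately each real eigenvalue of $K_*$ and each pair of conjugate
ones, and use \eqref{eq:flat} with $\K^1=\K^0$ and $k=0$ whenever there is no null
eigenplane.

Let $K_*$ have a single real eigenvalue $\mu$. By the canonical form of a
self-adjoint operator \cite{GLR}, the space is an orthogonal sum of blocks on which
$K_*=\mu+t$. The maximal dimension of a totally null subspace of the eigenspace is
the number of blocks of size at least two plus the index of the sum of the blocks
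of size one. Merge pairs of blocks of size one and opposite signs into hyperbolic
planes; on these $K_*=\mu$. If $K_*$ has a null eigenplane, we now have at least
two blocks of size at least two. Then \eqref{eq:flat} with $k=1$ is the required
system, since $K_*\in\K^1$.

For a pair $\mu\ne\bar\mu$, the space has a complex structure such that $K_*$ is
complex linear with the single eigenvalue $\mu$ and $g$ is the real part of a
complex bilinear form. We carry out the same construction over $\C$, where the
signs play no role, and take the real and imaginary parts of the holomorphic
functions \eqref{eq:flat}. Each complex Killing tensor $K$ gives the real ones $K$
and $-\mathrm iK$. Conditions (S1)--(S3) are preserved, and the defect doubles.
\end{proof}

\begin{Ex}\label{ex:four}
Let $y^1,y^2,x_1,x_2$ be coordinates with the momenta $q_1,q_2,v^1,v^2$. The
simplest degenerate system is
$$
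f_1=q_1v^1+q_2v^2,\quad f_2=(v^1)^2,\quad f_3=(v^2)^2,\quad
f_4=(y^1v^2-y^2v^1)^2 .
$$
Its Killing tensors are linearly independent wherever $y^1y^2\ne0$. So, in contrast
to the diagonal case, their pointwise independence does not imply
\eqref{eq:nondeg}.
\end{Ex}

\begin{Ex}\label{ex:haantjes}
Add a fifth coordinate $z$ with the momentum $r$, keep $f_2,f_3,f_4$, and put
$$
f_1=q_1v^1+(q_2+y^1r)\,v^2+\tfrac12r^2,\qquad f_5=\tfrac12r^2 .
$$
Along the flow of $f_1$ we have $\dot y=v$, $\dot v=0$, $\dot r=0$, so these five
independent functions commute. The operator $K_5$ is the orthogonal projector onto
$\partial_z$, and its products with $K_2,K_3,K_4$ vanish. We obtain a system of
signature $(3,2)$. The kernel of $K_5$ contains $\xi=\partial_{y^1}$ and
$\eta=\partial_{y^2}+y^1\partial_z$. The Haantjes torsion of $K_5$ on this pair is
$$
K_5^4\,[\xi,\eta]=\partial_z\ne0 .
$$
The introduction of \cite{BKM3} quotes the vanishing of the Haantjes torsion under
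(S1)--(S3) alone. The example shows that the nondegeneracy hypothesis of
\cite{BKM2} cannot be omitted from that statement.
\end{Ex}

\section{Systems of maximal defect and Riemann extensions}\label{sect5}

Let $n=2m$ with $m\ge2$. By Theorem \ref{t1}, the defect at a generic point is at
most $m-1$. In this section we find all systems attaining this bound. Repeated
indices $i,j,l$ are summed from $1$ to $m$.

On a domain in $\R^m(y)$, consider Newton equations with a parameter $E$,
\begin{equation}\label{eq:newton}
\dot y^l=v^l,\qquad \dot v^l=-\Gamma^l_{ij}(y)\,v^iv^j+X^l(y)+E\,Z^l(y).
\end{equation}
Here $\Gamma$ is a torsion-free connection, not necessarily metric, and $X,Z$ are
vector fields. We call \eqref{eq:newton} \emph{maximally superintegrable} if for
every $E$ it has $2m-1$ integrals
\begin{equation}\label{eq:I}
I_\alpha=\tfrac12\,G_{\alpha,ij}(y)\,v^iv^j+W_\alpha(y)+E\,\Lambda_\alpha(y),
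\qquad\alpha=2,\dots,2m,
\end{equation}
whose differentials in $(y,v)$ are independent for a dense set of $(y,v,E)$.

Take arbitrary functions $S_{ij}(y)=S_{ji}(y)$, $w_0(y)$, $w_1(y)$. Let $(y^i,x_i)$
be coordinates on $\R^{2m}$ with the momenta $(q_i,v^i)$. On the set where
$\rho=x_lZ^l+w_1\ne0$, put
\begin{equation}\label{eq:RE}
\begin{aligned}
f_1&=\frac1\rho\Bigl(q_iv^i+(x_l\Gamma^l_{ij}+S_{ij})\,v^iv^j-x_lX^l+w_0\Bigr),\\
f_\alpha&=\tfrac12\,G_{\alpha,ij}v^iv^j+W_\alpha+\Lambda_\alpha f_1,
\qquad\alpha=2,\dots,2m .
\end{aligned}
\end{equation}
The metric of $f_1$ is
$$
g=2\rho\,\bigl(\ddd x_i\,\ddd y^i-(x_l\Gamma^l_{ij}+S_{ij})\,
\ddd y^i\ddd y^j\bigr).
$$
Up to the factor $\rho$, it is a Riemann extension of $\Gamma$ in the sense of
Patterson and Walker \cite{PW}. Turning the parameter $E$ into the Hamiltonian is
the coupling constant metamorphosis, or St\"ackel transform \cite{BoKM,HGDR}.

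\begin{Theorem}\label{t4}
\begin{enumerate}
\item If \eqref{eq:newton} is maximally superintegrable, then \eqref{eq:RE} is a
system, and its defect at generic points is $m-1$.
\item Let a system on $\M^{2m}$, $m\ge2$, have defect $m-1$ at a generic point. Then
in suitable coordinates near this point it has the form \eqref{eq:RE} for some
maximally superintegrable equations \eqref{eq:newton}.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{c3}
At a generic point $u$ of a four-dimensional system, exactly one of the following
holds:
\begin{enumerate}
\item near $u$ the system comes from a $\gl$-regular Nijenhuis operator as in
\cite{BKM1};
\item condition {\rm(c)} of Theorem \ref{t2} holds with
$\A_u\simeq\R[a,b]/(ab,\,a^2\pm b^2)$;
\item $g$ has signature $(2,2)$, and near $u$ the system is \eqref{eq:RE} with
$m=2$.
\end{enumerate}
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{t4}]
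On the level $f_1=E$, the flow of $f_1$ is a reparametrisation of the flow of
$\rho\,(f_1-E)$. The Hamilton equations of the latter for $(y,v)$ are
\eqref{eq:newton}. On this level $f_\alpha=I_\alpha$ and
$\ddd f_\alpha=\ddd I_\alpha+\Lambda_\alpha\ddd f_1$, where $E$ is kept fixed in
$\ddd I_\alpha$. The $I_\alpha$ commute with $f_1$ on this level. They commute with
each other, being functions of $(y,v)$. This gives (S1).

For $v\ne0$ the map $(y,v,f_1)$ is a submersion, which gives (S2). Let $\Sigma$ be
the span of the fields $\partial/\partial x_i$. The operators
$K_\alpha-\Lambda_\alpha\Id$ vanish on $\Sigma$ and take values in it, which gives
(S3). Finally, $\K_u\xi\subset\R\xi+\Sigma$, so the defect is at least $m-1$. By
Theorem \ref{t1} it equals $m-1$ at generic points. This proves item 1.

We prove item 2 in four steps, working in a neighbourhood where $k\equiv m-1$.

\medskip
\emph{Step 1: the algebra.} Let $\xi$ be regular. By Theorem \ref{t1}, the
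restriction of $g$ to $\A_u\xi$ has rank $n-2k=2$. This rank is the sum of the
ranks $r_j$ of the forms $b_j(B,B')=g(BB'\xi,\xi)$ on the local algebras $\A_j$.

Let $d_j\ge0$ be the largest integer with $\m_j^{d_j}\ne0$, where $\m_j^0=\A_j$.
For almost all $\xi$, the ideal $\ker b_j$ does not contain $\m_j^{d_j}$. Then
$r_j=\dim\A_j/\ker b_j\ge d_j+1$. By Theorems \ref{t2} and \ref{t1}, some
$\Sigma_j$ is totally null. It differs from $\V_j$, so $d_j\ge1$ for this $j$.
Since $\sum r_j=2$, there is only one local summand and $d_1=1$. Thus
$$
K_\alpha=\Lambda_\alpha\Id+N_\alpha,\qquad N_\alpha N_\beta=0,
$$
with smooth real functions $\Lambda_\alpha$.

The sum $\Sigma$ of the images of the $N_\alpha$ is totally null, so
$\dim\Sigma\le m$. On the other hand $\dim\K_u\xi=m+1$. Hence $\Sigma$ is spanned
by the vectors $N_\alpha\xi$, and
$$
\dim\Sigma=m,\qquad\Sigma=\Sigma^\perp,\qquad\K_u\xi=\R\xi+\Sigma .
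$$

The distribution $\Sigma$ is tangent to the submanifolds $\mathsf S$ from the proof
of Theorem \ref{t1}. So the bracket of two of its sections lies in $\R\xi+\Sigma$
for a dense set of $(u,\xi)$. As $m\ge2$, the bracket lies in $\Sigma$. Thus
$\Sigma$ is integrable.

\medskip
\emph{Step 2: the commutation relations.} Let $y^1,\dots,y^m$ be coordinates on the
local leaf space of $\Sigma$. The fields $e^i=\operatorname{grad}y^i$ form a frame
of $\Sigma$. Put $F_\alpha=f_\alpha-V_\alpha$, $H=F_1$ and
$P^i=g(e^i,\xi)=\{H,y^i\}$. Then $\{P^i,a\}=e^i(a)$ for functions $a$ on $\M$, and
$$
F_\alpha=\Lambda_\alpha H+Q_\alpha,
$$
where $Q_\alpha$ is a quadratic form in $P=(P^1,\dots,P^m)$ with coefficients
depending on $u$. We write $Q_{\alpha,i}=\partial Q_\alpha/\partial P^i$, and
$e^iQ_\alpha$ for the result of differentiating the coefficients along $e^i$. Since
$N_\alpha\xi=Q_{\alpha,i}\,e^i$, the matrix $(Q_{\alpha,i})$ has rank $m$ for every
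$u$ and almost all $P$.

We have $\{F_\alpha,y^j\}=\Lambda_\alpha P^j$. The Jacobi identity gives
$\{F_\alpha,P^j\}=\{H,\Lambda_\alpha P^j\}$, that is,
$$
\{Q_\alpha,P^j\}=\ddd\Lambda_\alpha(\xi)\,P^j+H\,e^j(\Lambda_\alpha).
$$
The left-hand side depends only on $u$ and $P$, because $\Sigma$ is integrable. Fix
$j$ and replace $\xi$ by $\xi+e^j$. This does not change $P$, and it adds
$2P^je^j(\Lambda_\alpha)$ (no summation) to the right-hand side. So the
$\Lambda_\alpha$ are functions of $y$, and
\begin{equation}\label{eq:QP}
\{Q_\alpha,P^j\}=\ddd\Lambda_\alpha(P)\,P^j .
\end{equation}

It follows that $\{\Lambda_\alpha,Q_\beta\}=0$, and hence
$\{F_\alpha,F_\beta\}=\Lambda_\beta\{F_\alpha,H\}+\{Q_\alpha,Q_\beta\}$. Using
\eqref{eq:QP}, we get
$$
0=\{Q_\alpha,Q_\beta\}=Q_{\alpha,i}\,e^iQ_\beta+2\,\ddd\Lambda_\alpha(P)\,Q_\beta .
$$
As $(Q_{\alpha,i})$ has rank $m$, there are unique functions $\Phi^i(u,P)$,
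rational and homogeneous of degree zero in $P$, such that
\begin{equation}\label{eq:Phi}
e^iQ_\beta=2\Phi^iQ_\beta,\qquad Q_{\alpha,i}\Phi^i=-\ddd\Lambda_\alpha(P).
\end{equation}
The left-hand side of \eqref{eq:QP} equals $Q_{\alpha,i}\{P^i,P^j\}-e^jQ_\alpha$.
Substituting \eqref{eq:Phi} and $2Q_\alpha=Q_{\alpha,i}P^i$, and cancelling the
matrix $(Q_{\alpha,i})$, we obtain
\begin{equation}\label{eq:PP}
\{P^i,P^j\}=P^i\Phi^j-\Phi^iP^j .
\end{equation}

\medskip
\emph{Step 3: $\Phi$ does not depend on $P$.} Suppose that it does at some point.
Then it does on an open set, to which we restrict ourselves.

By \eqref{eq:Phi}, the least common denominator of the $\Phi^i$ divides every
$Q_\beta$. It is not quadratic, since then all $Q_\beta$ would be proportional and
$(Q_{\alpha,i})$ would have rank one. So it is a linear form $\theta$, and
$Q_\alpha=\theta\,\ell_\alpha$. By the rank condition, the linear forms
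$\ell_\alpha$ span $(\R^m)^*$. In particular, the span of the $Q_\alpha$ has
constant dimension and determines the line $\R\theta$ smoothly. By \eqref{eq:Phi},
the ratios of the $Q_\alpha$ are constant along the leaves of $\Sigma$. So we can
normalise $\theta$ in such a way that the $\ell_\alpha$ depend on $y$ only.

Write $\Phi=TP/\theta(P)$ with a matrix $T(u)$. The left-hand side of \eqref{eq:PP}
is polynomial, so $TP$ is proportional to $P$ whenever $\theta(P)=0$. Hence $T$ is
scalar on $\ker\theta$, and
$$
\Phi=\frac{\sigma P}{\theta(P)}+\Phi_0 ,
$$
where $\sigma\ne0$ and $\Phi_0\in\R^m$ depend only on $u$. Equations \eqref{eq:Phi}
become
$$
e^i\theta=2\sigma P^i+2\Phi_0^i\,\theta,\qquad
-\ddd\Lambda_\alpha=\ell_\alpha\circ T',\quad\text{where }
T'=\bigl(2\sigma+\theta(\Phi_0)\bigr)\Id+\Phi_0\otimes\theta .
$$
By the first equation, along each leaf the hyperplane $\ker\theta$ runs through an
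open set of hyperplanes. By the second, $T'$ is constant along the leaf. Since $T'$
is scalar on $\ker\theta$, it has an open set of eigenvectors, so it is scalar.
Thus $\Phi_0=0$, and
$$
F_\alpha=\Lambda_\alpha H+\theta'(P)\,\ddd\Lambda_\alpha(P),\qquad
\theta'=-\frac{\theta}{2\sigma}.
$$

Fix any point $u$ of our open set. As $2m>m+1$, there is $\lambda\ne0$ such that
$\Lambda_\lambda$ and $\ddd\Lambda_\lambda$ vanish at $u$. Then $K_\lambda(u)=0$, so
$\ddd V_\lambda(u)=0$ by \eqref{eq:pot}. At all points of $T^*_u\M$ we therefore
have
$$
\ddd f_\lambda=\ddd F_\lambda=\theta'(P)\,
\frac{\partial^2\Lambda_\lambda}{\partial y^i\partial y^j}\,P^i\,\ddd y^j .
$$
Now $\{H,F_\lambda\}=0$ shows that the Hessian of $\Lambda_\lambda$ vanishes at $u$.
Hence $\ddd f_\lambda=0$ on the whole fibre $T^*_u\M$. Since $u$ was an arbitrary
point of an open set, this contradicts (S2).

\medskip
\emph{Step 4: the coordinates.} By Step 3 and \eqref{eq:Phi}, along a leaf the
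forms $Q_\beta$ change only by a common positive factor. So there is a function
$\rho>0$ with $e^i(\rho)=\Phi^i\rho$ such that
$$
Q_\alpha=\tfrac12\,G_{\alpha,ij}(y)\,v^iv^j,\qquad v^i=\rho P^i .
$$
By \eqref{eq:PP},
$$
\{v^i,v^j\}=\rho^2\bigl(\{P^i,P^j\}+\Phi^iP^j-P^i\Phi^j\bigr)=0 .
$$
Hence the fields $\rho e^i$ commute, and $y$ can be completed to coordinates
$(y,x)$ with $\rho e^i=\partial/\partial x_i$. The momentum of $x_i$ is $v^i$. Let
$q_i$ be the momentum of $y^i$. From $\partial H/\partial q_i=P^i=v^i/\rho$ we get
$$
\rho f_1=q_iv^i+C_{ij}(y,x)\,v^iv^j+w(y,x).
$$
By \eqref{eq:pot}, the functions $W_\alpha=V_\alpha-\Lambda_\alpha V_1$ are constant
along $\Sigma$. So $f_2,\dots,f_{2m}$ have the form \eqref{eq:RE}.

Define $I_\alpha$ by \eqref{eq:I}. On the level $f_1=E$ it coincides with
$f_\alpha$, so it is preserved there by the flow of $\rho\,(f_1-E)$. This means that
$$
v^i\frac{\partial I_\alpha}{\partial y^i}
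=\frac{\partial I_\alpha}{\partial v^l}\,
\frac{\partial}{\partial x_l}\bigl(C_{ij}v^iv^j+w-E\rho\bigr).
$$
The identity does not contain $q$, and for $v\ne0$ every value of $E$ is attained by
a choice of $q$. So it holds for all $(y,x,v,E)$. The functions $I_\alpha$ do not
depend on $x$, and the matrix $(\partial I_\alpha/\partial v^l)$ has rank $m$ for
almost all $v$. Therefore $C_{ij}$, $w$ and $\rho$ are affine in $x$:
$$
C_{ij}=x_l\Gamma^l_{ij}+S_{ij},\qquad w=-x_lX^l+w_0,\qquad\rho=x_lZ^l+w_1 .
$$
The same identity now says that the $I_\alpha$ are integrals of \eqref{eq:newton}.
Their independence follows from (S2), as in the proof of item 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
If $k(u)>0$, then $s=2$ and $k(u)=1$ by Theorem \ref{t1}, and Theorem \ref{t4}
gives case 3. If $k(u)=0$ and $\A_u$ contains a $\gl$-regular operator, Corollary
\ref{c2} gives case 1. Otherwise, by the last paragraph of the proof of Corollary
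\ref{c2}, the algebra $\A_u$ is local with $\dim\m/\m^2=2$ and $\dim\m^2=1$. The
multiplication is a quadratic form on $\m/\m^2$, which is nondegenerate by (a).
Diagonalising it, we get case 2.
\end{proof}

\begin{Ex}
The isotropic oscillator $\dot v=-Ey$ has the integrals $v^iv^j+Ey^iy^j$. The
$2m-1$ of them with $i=1$ or $i=j$ are independent for $E\ne0$. Thus, for
\emph{arbitrary} functions $S_{ij}(y)$, the geodesic flow of
$$
g=2\,(1-x_ly^l)\bigl(\ddd x_i\,\ddd y^i-S_{ij}(y)\,\ddd y^i\ddd y^j\bigr)
$$
is Liouville integrable. The Killing tensors of its integrals $v^iv^j+y^iy^jf_1$
commute and have the nonconstant eigenvalues $y^iy^j$.
\end{Ex}

\begin{Remark}
The St\"ackel construction and that of \cite{BKM1} depend on functions of one
variable, whereas \eqref{eq:RE} contains functions of $m$ variables. This freedom
affects the curvature. For instance, for $m=2$, $\Gamma=0$, $X=Z=0$ and $\rho=1$,
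the curvature tensor has the single essential component
$\partial_2^2S_{11}+\partial_1^2S_{22}-2\partial_1\partial_2S_{12}$, which is an
arbitrary function of $(y^1,y^2)$.

Note also that every natural Hamiltonian system with $m$ degrees of freedom and
$2m-1$ independent integrals of the form \eqref{eq:f} (see \cite{KKM} for many
examples) gives maximally superintegrable equations \eqref{eq:newton} with $Z=0$.
So the St\"ackel problem in signature $(m,m)$ contains the classification of such
superintegrable systems in dimension $m$.
\end{Remark}

\end{document}
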